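\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\define}[1]{{\bfseries\boldmath #1}}
\newcommand{\maps}{\colon}
\newcommand{\To}{\Rightarrow}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\Cc}{\mathsf C}
\newcommand{\Pp}{\mathsf P}
\newcommand{\Qq}{\mathsf Q}
\newcommand{\R}{\mathsf R}
\newcommand{\Lat}{\mathsf L}
\newcommand{\Proj}{\mathsf{Proj}}
\newcommand{\Ring}{\mathsf{Ring}}
\newcommand{\TRig}{\mathbf{2Rig}}
\newcommand{\CCat}{\mathbf{Cat}}
\newcommand{\Lin}{\mathbf{Lin}}
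\newcommand{\ksbar}{\overline{k\mathsf S}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\DD}{\mathbb D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cro}{cr}

\title{Schur functors and the classification of 2-plethories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baez, Moeller and Trimble showed that over a field of characteristic zero, Schur functors form a `2-plethory' which descends to the plethory of symmetric functions. We classify all 2-plethories, over every commutative ring. Unlike ordinary plethories they are always linear: each is the free 2-rig on its category of primitive objects. Over any field, a 2-plethory with finite-dimensional hom-spaces descends to a plethory exactly when its indecomposable primitive objects are absolutely indecomposable. In particular, Schur functors descend in every characteristic. We show that they do not descend over the integers.
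\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Schur functors are the operations that can be built from tensor products, direct sums and images of idempotents. Baez, Moeller and Trimble \cite{BMT} proved that over a field of characteristic zero they form the free 2-rig on one object, that this 2-rig is a `2-plethory', and that its Grothendieck ring thereby becomes the plethory $\Lambda$ of symmetric functions. Theirs is the simplest 2-plethory, since it comes from an identity comonad. What are the others, and do they also give plethories?

It helps to ask the first question one level down. A \define{plethory} over a commutative ring $k$ is a commutative $k$-algebra together with a lift of the functor it represents to a comonad on commutative $k$-algebras \cite{TW,BW}. When $k=\Z$ we call it a \define{ring-plethory}; a lift to a mere endofunctor of $\Ring$ is a \define{biring}. Cocommutative bialgebras are an easy source of plethories. If $P$ is one, its symmetric algebra represents $A\mapsto\Hom_k(P,A)$, which is a ring under convolution. Plethories of this sort, with a possibly twisted action of $k$, are called `linear'.

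Carlson \cite{Carlson} proved that over a field of characteristic zero every plethory is linear. This fails over $\Z$ and in positive characteristic. For instance, $\Lambda$ represents the big Witt vectors, and the Witt ring of $\F_2$ has characteristic zero, whereas $\Hom(P,\F_2)$ is killed by $2$. We shall see that after categorification the nonlinear examples disappear, whatever the base ring.

\begin{defn}
Fix a commutative ring $k$. A \define{linear category} is an essentially small category enriched in $k$-modules. It is \define{Cauchy complete} if it has finite direct sums and its idempotents split. A \define{2-rig} is a Cauchy complete linear category with a bilinear symmetric monoidal structure. Together with symmetric strong monoidal linear functors and monoidal natural transformations, these form a 2-category $\TRig$, with a forgetful 2-functor $U\maps\TRig\to\CCat$.

A \define{2-birig} is a 2-rig $\B$ with a 2-functor $\Phi\maps\TRig\to\TRig$ and an equivalence $U\Phi\simeq\TRig(\B,-)$. A \define{2-plethory} is a 2-comonad $\Phi$ on $\TRig$ that has a left 2-adjoint $\Psi$.
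\end{defn}

These are the definitions of \cite{BMT}, with no restriction on $k$. Writing $\ksbar$ for the free 2-rig on one object, a 2-plethory has an underlying 2-birig $\Psi(\ksbar)$. Each object $b$ of a 2-birig gives an operation
\[ \ev_b\maps\TRig(\B,\R)\to\R,\qquad x\mapsto x(b). \]
We call $b$ \define{primitive} if $\ev_b$ is an additive functor for every 2-rig $\R$. Our first main result combines Theorems \ref{thm:free} and \ref{thm:class}.

\begin{thm*}
Over any commutative ring, every 2-birig is the free 2-rig on its category $\Pp$ of primitive objects, and $\Phi(\R)$ is the category of linear functors $\Pp\to\R$ under convolution. This identifies 2-plethories with twisted cocommutative 2-bialgebras.
\end{thm*}

No finiteness, flatness or semisimplicity is assumed. The 2-plethory of \cite{BMT} is the case where $k$ is a field of characteristic zero and $\Pp$ is the category of finite-dimensional vector spaces. Our second main result, Theorem \ref{thm:descent}, extends their decategorification theorem from this case.

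\begin{thm*}
Let $k$ be any field and $\B$ a 2-plethory with finite-dimensional hom-spaces. Then $\B$ descends to a ring-plethory structure on its Grothendieck ring if and only if every indecomposable primitive object of $\B$ is absolutely indecomposable.
\end{thm*}

We also compute the resulting biring, and show that both standing hypotheses are needed. Descent can fail over an algebraically closed field if the hom-spaces are infinite-dimensional, and over $\Z$ it fails for Schur functors themselves.

The closest earlier results are \cite{BMT} and \cite{Carlson}. Carlson's proof rests on the Milnor--Moore theorem, and so on characteristic zero. Ours uses the cross effects of Eilenberg and Mac Lane \cite{EML}, and depends on comultiplication in an essential way. Functors that merely turn sums into tensor products are far more varied, as Touz\'e's work shows \cite{Touze}. Schur functors over general base rings are used in \cite[Sec.\ 2.2]{ChR}, and the Grothendieck ring of $\ksbar$ in positive characteristic is studied as a ring in \cite{Perennou} and \cite[Sec.\ 6.2]{FLP}. Cocomplete 2-rigs \cite{AFG} and derived plethories \cite{AHKN} are related but different notions, about which we make no claim.

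\subsection*{Outline of the paper}
Section \ref{sec:birigs} attaches to each object of a 2-birig a functor on free abelian groups. Section \ref{sec:pure} gives criteria for such a functor to split into homogeneous pieces. In Section \ref{sec:free} we use these to prove that 2-birigs are free. In Section \ref{sec:class} we deduce the classification, and prove that the lift $\Phi$ of a 2-birig always has a left 2-adjoint, as predicted in \cite[Sec.\ 5.2]{BMT}. Section \ref{sec:descent} treats Grothendieck rings.

\subsection*{Notation}
Categories are set in sans serif and 2-categories in bold. All 2-categorical notions are meant in the weak sense: thus a 2-functor may be a pseudofunctor, and a 2-adjoint is a biadjoint. We write $\Lin(\Pp,\R)$ for the category of linear functors, $\Proj$ for the category of finitely generated projective $k$-modules, and $\Lat$ for that of finitely generated free abelian groups. For an object $x$ of an additive category, $V\mapsto V\cdot x$ is the additive functor on $\Lat$ sending $\Z$ to $x$. Functors are not assumed additive unless we say so.

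\section{2-Birigs}
\label{sec:birigs}

The tensor product $\boxtimes$ of Cauchy complete linear categories is formed by tensoring hom-modules and then Cauchy completing. Every object of $\Cc\boxtimes\Cc$ is a retract of a finite sum of objects $c_i\boxtimes d_i$, and hence of a single object $c\boxtimes c$. On 2-rigs, $\boxtimes$ is the coproduct and $\Proj$ is initial \cite[Thm.\ 5.2]{Schappi}. We write $\nabla\maps\R^{\boxtimes n}\to\R$ for the codiagonal, which is the tensor product of $\R$.

The \define{free 2-rig} $\Sym(\Pp)$ on a linear category $\Pp$ is the Cauchy completion of the following category. Its objects are formal products $\mathbf p=p_1\otimes\dots\otimes p_n$ with $n\ge0$. There are no nonzero morphisms between products of different lengths, and for products of length $n$,
\begin{equation}\label{eq:sym}
 \Hom(\mathbf p,\mathbf q)=\bigoplus_{s\in S_n}\ \bigotimes_{j=1}^n\Pp(p_j,q_{s^{-1}(j)}).
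\end{equation}
Restriction gives $\TRig(\Sym(\Pp),\R)\simeq\Lin(\Pp,\R)$. In particular $\ksbar=\Sym(\Proj)$ is the direct sum of the categories of finitely generated projective $k[S_n]$-modules.

To change the base ring we need a slightly more flexible notion.

\begin{defn}
A \define{weak 2-birig} is a 2-rig $\B$ over $k$ with a lift $\Phi$ of $\TRig(\B,-)$ to 2-rigs over $\Z$.
\end{defn}

If $k\to\kappa$ is a ring homomorphism, the Cauchy completion of $\kappa\otimes_k\B$ represents the restriction of $\Phi$ to 2-rigs over $\kappa$. So it is a weak 2-birig over $\kappa$.

Let $\B$ be a weak 2-birig. We identify $\Phi(\R)$ with $\TRig(\B,\R)$ and write $\oplus$ and $*$ for its direct sum and tensor product. Postcomposition with a 2-rig map preserves both. Let $\xi\in\Phi(\B)$ be the identity, $\xi_1,\dots,\xi_n\in\Phi(\B^{\boxtimes n})$ the coprojections, and $\epsilon\in\Phi(\Proj)$ the unit object. Coaddition and comultiplication are the 2-rig maps
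\[ \Delta=\xi_1\oplus\dots\oplus\xi_n\maps\B\to\B^{\boxtimes n},\qquad \mu=\xi_1*\xi_2\maps\B\to\B\boxtimes\B .\]
For $x,y\in\Phi(\R)$ we have $x*y\cong\nabla(x\boxtimes y)\mu$. This is natural in $x$ and $y$, because $\Phi$ takes 2-morphisms to monoidal transformations.

For $V\in\Lat$, put
\[ T_V=V\cdot\xi\maps\B\to\B,\qquad \epsilon_V=V\cdot\epsilon\maps\B\to\Proj .\]
Since postcomposition is additive and $*$ is biadditive, there are isomorphisms, natural in $V,W\in\Lat$,
\begin{gather}
 xT_V\cong V\cdot x,\qquad T_WT_V\cong T_{V\otimes W},\label{eq:T}\\
 T_V\cong(\epsilon_V\boxtimes1)\mu,\qquad \epsilon_{V\otimes W}\cong(\epsilon_V\boxtimes\epsilon_W)\mu,\label{eq:unit}\\
 (T_V\boxtimes1)\mu\cong V\cdot\mu\cong(1\boxtimes T_V)\mu.\label{eq:balance}
\end{gather}
Each $b\in\B$ now gives two functors on $\Lat$:
\[ F_b(V)=\epsilon_V(b)\in\Proj,\qquad G_b(V)=T_V(b)\in\B .\]
When $\B=\ksbar$, the first is the Schur functor $b$ applied to $k\otimes V$. Extending scalars to $\kappa$ replaces $F_b$ by $\kappa\otimes F_b$. From \eqref{eq:unit} we read off:

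\begin{lem}\label{lem:retract}
If $\mu(b)$ is a retract of $c\boxtimes c$, then $G_b(V)$ is a retract of $F_c(V)\otimes c$, and $F_b(V\otimes W)$ is a retract of $F_c(V)\otimes F_c(W)$, naturally in $V$ and $W$.
\end{lem}

\section{Pure functors}
\label{sec:pure}

Over $\Q$, a polynomial functor splits into homogeneous pieces. Over other rings its pieces can be joined by nonsplit extensions. Here we find conditions that rule this out.

\subsection{Cross effects}

We recall some standard facts \cite[Sec.\ 9]{EML}. Let $F$ be a functor from an additive category to a Cauchy complete one. Let $\pi_i$ be the endomorphism of $x_1\oplus\dots\oplus x_n$ that kills $x_i$ and fixes the other summands. The \define{cross effect} $\cro_nF(x_1,\dots,x_n)$ is the image of the idempotent $\chi=\prod_i(1-F(\pi_i))$, and
\begin{equation}\label{eq:cross}
 F(x_1\oplus\dots\oplus x_m)\cong\bigoplus_{n\ge0}\ \bigoplus_{i_1<\dots<i_n}\cro_nF(x_{i_1},\dots,x_{i_n}).
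\end{equation}
Put $D_nF(x)=\cro_nF(x,\dots,x)$. We say $F$ has \define{degree $\le n$} if $D_{n+1}F=0$. In that case $\cro_mF=0$ for all $m>n$, and $\cro_nF$ is additive in each variable.

The group $S_n$ acts on $D_nF$ through permutation matrices. The codiagonal and diagonal of $x$ give natural maps
\[ D_nF\xrightarrow{\ u_n\ }F\xrightarrow{\ v_n\ }D_nF \]
with $u_n\sigma=u_n$ and $\sigma v_n=v_n$ for $\sigma\in S_n$. In the rest of this section the domain of $F$ is $\Lat$.

\begin{lem}\label{lem:uv}
The map $D_n(u_n)$ is split epic and $D_n(v_n)$ is split monic. If $F$ has degree $\le n$, then $v_nu_n=\sum_{\sigma\in S_n}\sigma$.
\end{lem}

\begin{proof}
We obtain $D_nD_nF(V)$ from $F(\Z^n\otimes\Z^n\otimes V)$ by applying $\chi$ in both copies of $\Z^n$. The map $d\maps e_i\mapsto e_i\otimes e_i$ satisfies $(\pi_i\otimes1)d=d\pi_i=(1\otimes\pi_i)d$. So it induces a map $D_nF\to D_nD_nF$, and this is a section of $D_n(u_n)$. The transpose of $d$ similarly gives a retraction of $D_n(v_n)$.

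If $F$ has degree $\le n$ and $a$ is an $n\times n$ integer matrix, the restriction of $F(a)$ to $D_nF(V)$ is additive in each column of $a$. Taking all entries of $a$ to be $1$ gives $v_nu_n=\sum_s\chi F(s)$, summed over the matrices of all functions $s\maps\{1,\dots,n\}\to\{1,\dots,n\}$. If $s$ misses $i$ then $\pi_is=s$, so $\chi F(s)=0$. Only permutations remain.
\end{proof}

\begin{defn}
A functor $F$ is \define{pure of degree $n$} if it has degree $\le n$, each component of $u_n$ is split epic, and each component of $v_n$ is split monic. It is \define{graded} if it is a finite direct sum $\bigoplus_nF^{(n)}$ with $F^{(n)}$ pure of degree $n$.
\end{defn}

Purity of degree $n$ is preserved by retracts, finite sums, postcomposition with additive functors, and precomposition with $-\otimes W$. The pure functors of degree $0$ are the constant ones, and those of degree $1$ are the additive ones.

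The basic example is $F(V)=V^{\otimes n}\cdot c$. Here $D_mF$ is a sum of copies of $F$ indexed by the surjections $\{1,\dots,n\}\to\{1,\dots,m\}$. Thus $F$ is pure of degree $n$, and $S_n$ freely permutes the summands of $D_nF$.

\begin{lem}\label{lem:orth}
There are no nonzero natural transformations between pure functors of different degrees. Hence the pieces $F^{(n)}$ of a graded functor are unique and natural in $F$, and retracts of graded functors are graded.
\end{lem}

\begin{proof}
Let $F$ be pure of degree $n$, and let $F'$ have smaller degree, so $D_nF'=0$. For $\phi\maps F\To F'$ we have $\phi u_n=u_nD_n(\phi)=0$, so $\phi=0$. For $\psi\maps F'\To F$ we have $v_n\psi=D_n(\psi)v_n=0$, so $\psi=0$.
\end{proof}

\subsection{Two splitting criteria}

Fix $n\ge1$. For a functor $F$ valued in $k$-modules, put $\cI F=\im u_n$ and $\cN F=\ker v_n$. As $D_n$ is exact, Lemma \ref{lem:uv} gives
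\begin{equation}\label{eq:IN}
 D_n(\cN F)=0=D_n(F/\cI F).
\end{equation}
We want to show that $F=\cI F\oplus\cN F$. The first argument is modeled on the proof that subobjects of the unit split off in a rigid abelian tensor category \cite[Prop.\ 1.17]{DM}.

\begin{lem}\label{lem:split}
Let $k$ be a field and $F,F'\maps\Lat\to\Proj$. Suppose $F(V\otimes W)$ is a retract of $F'(V)\otimes F'(W)$, naturally in $V$ and $W$. If $F$ has finite degree, it is graded.
\end{lem}

\begin{proof}
Suppose $F$ has degree $\le n$. We induct on $n$, the case $n=0$ being trivial. For a functor $H$ of two variables, let $\cN_1H$ be the result of applying $\cN$ in the first, and $\cI_2H$ that of applying $\cI$ in the second. There are maps
\[ \cI_2\cN_1H\to\cN_1H\cap\cI_2H,\qquad \cN_1H\to\cN_1(H/\cI_2H), \]
natural in $H$. For $H(V,W)=F'(V)\otimes F'(W)$, the first is the identity of $\cN F'\otimes\cI F'$ and the second is the projection $\cN F'\otimes F'\to\cN F'\otimes(F'/\cI F')$, because $k$ is a field. Both are onto. They are therefore onto for the retract $H(V,W)=F(V\otimes W)$. In other words,
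\[ \cI\cN F\to\cN F\cap\cI F,\qquad \cN F\to\cN(F/\cI F) \]
are onto. By \eqref{eq:IN}, $\cI\cN F=0$ and $\cN(F/\cI F)=F/\cI F$. Hence $F=\cI F\oplus\cN F$.

Now $D_n\cI F=D_nF$, the map $u_n$ has image $\cI F$, and $v_n$ is injective on $\cI F$. So $\cI F$ is pure. The summand $\cN F$ has degree $\le n-1$ and inherits the hypothesis.
\end{proof}

The second criterion passes from fields to rings. By a residue field we mean the quotient of $k$ by a maximal ideal.

\begin{lem}\label{lem:lift}
Let $F\maps\Lat\to\Proj$ have finite degree. Suppose that for each residue field $\kappa$, the functor $\kappa\otimes F$ is a retract of a finite sum of functors $V\mapsto\kappa\otimes V^{\otimes m}$. Then $F$ is graded.
\end{lem}

\begin{proof}
We use a standard fact: if a complex $A\xrightarrow{f}A'\xrightarrow{g}A''$ in $\Proj$ is exact over each residue field, then it is exact and $\im g$ is a direct summand. Indeed, $A'/\im f\to A''$ is injective over each residue field. By Nakayama's lemma it is locally split injective, so its cokernel is finitely presented and locally free.

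Again let $F$ have degree $\le n$ with $n\ge1$, and induct. Put $M=D_nF(V)$ and $\nu=\sum_{\sigma\in S_n}\sigma$. By Lemma \ref{lem:orth}, $\kappa\otimes F$ is graded, and only its piece of degree $n$ contributes to $\kappa\otimes M$. That piece is a retract of a sum of $n$th tensor powers, so $\kappa\otimes M$ is a projective $\kappa[S_n]$-module. Therefore
\[ \bigoplus_{\sigma}M\xrightarrow{(1-\sigma)}M\xrightarrow{\ \nu\ }M\xrightarrow{(1-\sigma)}\bigoplus_\sigma M \]
is exact over each residue field. So it is exact, and $\im\nu$ is a summand of $M$.

Since $u_n$ and $v_n$ are $S_n$-invariant, it follows that $\ker\nu\subseteq\ker u_n$ and $\im v_n\subseteq\im\nu$. As $\nu=v_nu_n$, the first inclusion gives $\cI F\cap\cN F=0$ and the second gives $\cI F+\cN F=F$. Thus $\cI F(V)$ is projective, so $u_n\maps M\to\cI F(V)$ splits, and $v_n$ carries $\cI F(V)$ isomorphically onto the summand $\im\nu$. By \eqref{eq:IN}, $\cI F$ is pure and the inductive hypothesis applies to $\cN F$.
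\end{proof}

\section{Equivalence with a free 2-rig}
\label{sec:free}

Throughout this section $\B$ is a weak 2-birig and $\Pp$ is its full subcategory of primitive objects.

\begin{thm}\label{thm:free}
Over any commutative ring $k$, the 2-rig map $\iota\maps\Sym(\Pp)\to\B$ extending the inclusion of $\Pp$ is an equivalence.
\end{thm}

The proof has three steps. We reduce the theorem to the claim that all the functors $F_b$ are graded. We then prove this claim over a field, and finally deduce it in general.

\subsection{From gradings to freeness}

\begin{prop}\label{prop:reduce}
If $F_b$ is graded for every $b\in\B$, then $\iota$ is an equivalence.
\end{prop}

\begin{proof}
\emph{A grading of $\B$.} Let $\B_n$ be the full subcategory of those $b$ for which $G_b$ is pure of degree $n$. A morphism $b\to b'$ is the value at $\Z$ of a transformation $G_b\To G_{b'}$, so there are no nonzero morphisms between different $\B_n$.

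Every $G_b$ is graded, by Lemmas \ref{lem:retract} and \ref{lem:orth}. Fix $W$ and compare the pieces of degree $n$ in the variable $V$ on the two sides of $T_WG_b(V)\cong G_b(V\otimes W)$. This isomorphism must restrict to
\[ T_WG_b^{(n)}(V)\cong G_b^{(n)}(V\otimes W). \]
Taking $V=\Z$ shows that $b_n=G_b^{(n)}(\Z)$ has $G_{b_n}\cong G_b^{(n)}$. So $b$ is a finite sum of objects $b_n\in\B_n$. Thus $\B=\bigoplus_n\B_n$, and each $\B^{\boxtimes n}$ decomposes by multidegree.

By \eqref{eq:T}, $\ev_b(V\cdot x)\cong x(G_b(V))$ for all $x\in\Phi(\R)$. Hence $\ev_b$ has degree $\le n$ when $b\in\B_n$. When $n=1$ it also preserves zero, so it is additive. Conversely, $G_b$ is additive if $b$ is primitive. So $\B_1=\Pp$. For a product $\mathbf p$ of $n$ primitive objects we have $G_{\mathbf p}(V)\cong V^{\otimes n}\cdot\mathbf p$, since $T_V$ is monoidal, and so $\mathbf p\in\B_n$.

\emph{Full faithfulness.} It is enough to consider products $\mathbf p,\mathbf q$ of primitive objects of the same length $n$. Primitivity gives $\Delta(p_i)\cong\bigoplus_j\xi_j(p_i)$, so
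\begin{equation}\label{eq:Delta}
 \Delta(\mathbf p)\cong\bigoplus_s\mathbf p_s,\qquad \mathbf p_s=\xi_{s(1)}(p_1)\otimes\dots\otimes\xi_{s(n)}(p_n),
\end{equation}
where $s$ runs over all functions from $\{1,\dots,n\}$ to itself. Given $f\maps\mathbf p\to\mathbf q$ in $\B$, let $f_s\maps\mathbf p_{\mathrm{id}}\to\mathbf q_s$ be the indicated component of $\Delta(f)$. By multidegree, $f_s=0$ unless $s$ is a permutation, and then $f_s\in\bigotimes_j\Pp(p_j,q_{s^{-1}(j)})$. So $\Theta(f)=(f_s)_{s\in S_n}$ is an element of \eqref{eq:sym}, and $\iota\Theta(f)=\sum_s\nabla(f_s)$.

Since $\Delta$ is symmetric monoidal, $\Theta\iota$ fixes any tensor product of morphisms of $\Pp$ followed by a symmetry. These span \eqref{eq:sym}, so $\Theta\iota=1$. For the other composite, consider the codiagonal $\nabla\Delta\cong\xi^{\oplus n}\to\xi$ in $\Phi(\B)$. It is a monoidal natural transformation whose component at a primitive object $p$ is the codiagonal $p^{\oplus n}\to p$. So its component at $\mathbf p$ is the identity on each summand $\nabla(\mathbf p_s)=\mathbf p$, and likewise for $\mathbf q$. Its naturality square for $f$, restricted to $\nabla(\mathbf p_{\mathrm{id}})$, says that $f=\sum_s\nabla(f_s)$. Thus $\iota\Theta=1$.

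\emph{Essential surjectivity.} Let $b\in\B_n$ and put
\[ M=\cro_n(\ev_b)(\xi_1,\dots,\xi_n)\in\B^{\boxtimes n}. \]
By purity, $b$ is a retract of $D_nG_b(\Z)\cong\nabla(M)$. Applying $T_V$ to the $i$th factor of $\B^{\boxtimes n}$ replaces $\xi_i$ by $V\cdot\xi_i$ in the definition of $M$. The result is additive in $V$, as $\ev_b$ has degree $\le n$. But on the component of $M$ of multidegree $(m_1,\dots,m_n)$ the result is pure of degree $m_i$. By Lemma \ref{lem:orth}, that component vanishes unless every $m_i$ is $1$. Hence $M\in\Pp^{\boxtimes n}$, which means $\Proj$ if $n=0$. So $b$ is a retract of an object in the image of $\iota$. As $\iota$ is fully faithful and $\Sym(\Pp)$ is Cauchy complete, $b$ lies in its essential image.
\end{proof}

\subsection{The case of a field}

To use Lemma \ref{lem:split} we must know that $F_b$ has finite degree. We imitate the proof that an element of a coalgebra lies in a finite-dimensional subcoalgebra, working with morphisms in place of elements. We then apply the familiar principle that polynomial growth forces finite degree; compare \cite{Kuhn}.

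\begin{lem}\label{lem:finite}
If $k$ is a field, each $F_b$ has finite degree.
\end{lem}

\begin{proof}
Write $\mu(b)$ as the image of an idempotent $e=\sum_{j=1}^rf_j\otimes g_j$ on $c\boxtimes c$, with the $g_j\in\End(c)$ linearly independent. Let $T=T_{\Z^2}$. By \eqref{eq:balance}, the idempotents $(T\boxtimes1)e$ and $(1\boxtimes T)e$ have isomorphic images. So in $\End(Tc)\otimes\End(c)$ we have
\[ \sum_jT(f_j)\otimes g_j=a'\circ\Big(\sum_if_i\otimes T(g_i)\Big)\circ a \]
for some $a\maps Tc\boxtimes c\to c\boxtimes Tc$ and some $a'$ in the other direction. Expand $a$ and $a'$ as finite sums of simple tensors, and apply functionals dual to the $g_j$ in the second factor. We find an integer $C\ge1$ such that each $T(f_j)$ is a sum of at most $C$ morphisms, each of which factors through some $f_i$.

Let $\rho(t)$ be the largest rank of the linear maps $\epsilon T^t(f_j)$. Applying the linear functor $\epsilon T^t$ to these factorizations gives $\rho(t+1)\le C\rho(t)$. By \eqref{eq:T} and \eqref{eq:unit}, $F_b(\Z^{2^t})$ is isomorphic to the image of $\sum_j\epsilon T^t(f_j)\otimes\epsilon(g_j)$. So its dimension is at most $r\rho(t)\dim\epsilon(c)=O(C^t)$.

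Now fix $V=\Z^{2^s}$. By \eqref{eq:cross},
\[ \binom{2^t}{n}\dim D_nF_b(V)\le\dim F_b(\Z^{2^{s+t}})=O(C^t) \]
as $t\to\infty$. Thus $D_nF_b(V)=0$ whenever $2^n>C$. Every object of $\Lat$ is a retract of such a $V$, so $D_nF_b=0$.
\end{proof}

Lemmas \ref{lem:retract}, \ref{lem:split} and \ref{lem:finite} show that over a field every $F_b$ is graded. So Theorem \ref{thm:free} holds over fields. It gives in turn a bound on degrees that will be uniform over the residue fields of a ring.

\begin{lem}\label{lem:bound}
Let $k$ be a field. Each $F_b$ is a retract of a finite sum of functors $V\mapsto k\otimes V^{\otimes m}$. If $\mu(b)$ is a retract of $c\boxtimes c$, then $F_b$ has degree $\le\dim F_c(\Z^2)$.
\end{lem}

\begin{proof}
For a product $\mathbf p$ of $n$ primitive objects, $F_{\mathbf p}(V)\cong V^{\otimes n}\otimes\epsilon(\mathbf p)$. Since $\B\simeq\Sym(\Pp)$, this gives the first claim. Passing to the $n$th symmetric power gives a surjection $F_{\mathbf p}(V)\to S^n(V)\otimes\epsilon(\mathbf p)$. It is natural for all the morphisms \eqref{eq:sym}, so it extends to sums and retracts of such products. Applied to $c_n$ with $V=\Z^2$, it shows that
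\[ \dim F_c(\Z^2)\ge(n+1)\dim F_c^{(n)}(\Z). \]
By Lemmas \ref{lem:retract} and \ref{lem:orth}, $F_b^{(n)}(V\otimes W)$ is a retract of $F_c^{(n)}(V)\otimes F_c(W)$. Taking $V=\Z$, we see that $F_b^{(n)}\neq0$ forces $F_c^{(n)}(\Z)\ne0$, and hence $n<\dim F_c(\Z^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $k$ be arbitrary. Given $b\in\B$, choose $c$ with $\mu(b)$ a retract of $c\boxtimes c$, and suppose the module $F_c(\Z^2)$ is generated by $N$ elements. Apply Lemma \ref{lem:bound} after extending scalars to a residue field $\kappa$. It shows that $\kappa\otimes F_b$ is a retract of a sum of tensor powers and has degree $\le N$. So each finitely generated module $D_{N+1}F_b(V)$ vanishes over every residue field, and is zero. Lemma \ref{lem:lift} now shows that $F_b$ is graded, and Proposition \ref{prop:reduce} applies.
\end{proof}

\section{The classification of 2-plethories}
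\label{sec:class}

We next describe the structure that a 2-birig leaves on its primitive objects. It categorifies the linear theory of \cite{BW}.

\begin{defn}
A \define{cocommutative 2-coalgebra} is a symmetric pseudocomonoid for $\boxtimes$: a Cauchy complete linear category $\Pp$ with linear functors $\mu\maps\Pp\to\Pp\boxtimes\Pp$ and $\epsilon\maps\Pp\to\Proj$, and coherent coassociativity, counit and symmetry isomorphisms. It is \define{twisted} if it is also equipped with a ring homomorphism $\beta\maps k\to\End(\epsilon)$. Morphisms are symmetric strong comonoidal linear functors compatible with $\beta$, and 2-morphisms are comonoidal transformations.
\end{defn}

Given these data, $\Lin(\Pp,\R)$ is a 2-rig under \define{convolution}: $x*y=\nabla(x\boxtimes y)\mu$. A scalar $\lambda$ acts on $x\cong\epsilon*x$ as $\beta(\lambda)*1$. Thus $\Sym(\Pp)$ is a 2-birig.

Through $(\epsilon\boxtimes1)\mu\cong1$, the map $\beta$ also gives $\Pp$ a second linear structure. For a linear category $\A$, let $\Pp\odot\A$ be the Cauchy completion of the category of pairs $(p,a)$ with hom-modules $\Pp(p,p')\otimes_k\A(a,a')$. Here the tensor product is formed using the second linear structure on $\Pp$, and $k$ acts on the result through the original one. Then
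\begin{equation}\label{eq:odot}
 \Lin(\A,\Lin(\Pp,\R))\simeq\Lin(\Pp\odot\A,\R).
\end{equation}
If $\A$ is also a twisted cocommutative 2-coalgebra, so is $\Pp\odot\A$, with componentwise co-operations and the twist coming from $\A$. We call a pseudomonoid for $\odot$ a \define{twisted cocommutative 2-bialgebra}. When $k$ is $\Z$ or a prime field there is only one choice of $\beta$, and $\odot$ is just $\boxtimes$.

By a morphism of 2-birigs $\B\to\B'$ we mean a pseudonatural transformation $\Phi'\To\Phi$, and by a 2-morphism we mean a modification.

\begin{thm}\label{thm:class}
Over any commutative ring, $\Pp\mapsto\Sym(\Pp)$ is an equivalence from the 2-category of twisted cocommutative 2-coalgebras to that of 2-birigs. It identifies twisted cocommutative 2-bialgebras with 2-plethories.
\end{thm}

We need two further facts.

\begin{lem}\label{lem:yoneda}
Let $\Pp,\Qq_1,\dots,\Qq_n$ be Cauchy complete linear categories. The category of functors $\prod_i\Lin(\Qq_i,\R)\to\Lin(\Pp,\R)$ that are pseudonatural in the 2-rig $\R$ and additive in each variable is equivalent to $\Lin(\Pp,\Qq_1\boxtimes\dots\boxtimes\Qq_n)$. Here $\phi$ corresponds to $(x_i)\mapsto\nabla(x_1\boxtimes\dots\boxtimes x_n)\phi$.
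\end{lem}

\begin{proof}
Without the additivity condition, the 2-categorical Yoneda lemma gives the linear functors $\phi\maps\Pp\to\Sym(\Qq_1)\boxtimes\dots\boxtimes\Sym(\Qq_n)$. Replace the $i$th universal argument $x_i$ by $V\cdot x_i$. The component of $\phi(p)$ of multidegree $(m_1,\dots,m_n)$ then becomes a functor of $V$ that is pure of degree $m_i$. So additivity forces $\phi$ to land in multidegree $(1,\dots,1)$. The converse is clear.
\end{proof}

\begin{prop}\label{prop:adjoint}
The lift $\Phi$ of any 2-birig has a left 2-adjoint.
\end{prop}

\begin{proof}
By Theorem \ref{thm:free}, $\Phi(\R)\simeq\Lin(\Pp,\R)$, and by Lemma \ref{lem:yoneda} its tensor product is a convolution. Its linear structure is given by the action $\beta$ of $k$ on the unit object $\epsilon$. Fix a 2-rig $\A$. We may assume all the categories involved are small. By \eqref{eq:odot}, the 2-rig $\mathsf E=\Sym(\Pp\odot\A)$ carries a linear functor $\eta\maps\A\to\Phi(\mathsf E)$ such that $g\mapsto\Phi(g)\eta$ is an equivalence $\TRig(\mathsf E,\R)\simeq\Lin(\A,\Phi(\R))$.

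A symmetric monoidal structure on $\Phi(g)\eta$ consists of isomorphisms
\[ g\big((\eta a*\eta a')(p)\big)\to g\big(\eta(a\otimes a')(p)\big),\qquad g(\epsilon(p))\to g\big(\eta(I)(p)\big) \]
for $a,a'\in\A$ and $p\in\Pp$, subject to naturality and coherence. If $\mu(p)$ is a retract of $c\boxtimes c$, the component at $p$ of a convolution of morphisms is the tensor product of their components at $c$, composed with the images of the inclusion and retraction. So each condition is an equation, of a form independent of $g$, between expressions built from these isomorphisms and morphisms of $\mathsf E$ by composing and tensoring.

Freely adjoin such isomorphisms to $\mathsf E$ and impose these equations. This is possible because symmetric monoidal linear categories with given objects, unit and tensor product of objects are the models of a many-sorted equational theory. Let $\Psi(\A)$ be the Cauchy completion of the result. By construction, 2-rig maps $\Psi(\A)\to\R$ correspond to 2-rig maps $\A\to\Phi(\R)$. A 2-morphism $g\To g'$ is natural for the new isomorphisms exactly when $\Phi(g)\eta\To\Phi(g')\eta$ is monoidal. Thus $\TRig(\Psi(\A),\R)\simeq\TRig(\A,\Phi(\R))$.
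\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Theorem \ref{thm:free}, a 2-birig amounts to a Cauchy complete linear category $\Pp$ with a lift of $\Lin(\Pp,-)$ through $U$. The additive structure of a category with biproducts is unique. So a lift consists of a pseudonatural biadditive symmetric monoidal structure, together with a compatible linear structure.

The equivalences of Lemma \ref{lem:yoneda} respect substitution and permutation of variables. They therefore convert the monoidal structure, its coherence isomorphisms and their axioms into those of a cocommutative 2-coalgebra on $\Pp$. A compatible linear structure is a ring homomorphism from $k$ to the endomorphisms of the unit object. As $\Proj$ is initial, a natural family of these is the same as one homomorphism $\beta\maps k\to\End(\epsilon)$. The components of a morphism of 2-birigs are additive, so Lemma \ref{lem:yoneda} identifies the morphisms and 2-morphisms in the same way.

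By \eqref{eq:odot}, $\odot$ corresponds to composition of lifts. Its pseudomonoids thus correspond to 2-comonads $\Phi$ with $U\Phi$ representable. By Proposition \ref{prop:adjoint}, these are precisely the 2-plethories.
\end{proof}

In particular, nothing at this level behaves like the Witt vectors.

\begin{cor}
Let $\Phi$ be the lift of a 2-birig. An integer that annihilates all morphisms of a 2-rig $\R$ also annihilates all morphisms of $\Phi(\R)$.
\end{cor}

\begin{proof}
Morphisms in $\Lin(\Pp,\R)$ are added componentwise.
\end{proof}

\begin{example}\label{ex:H}
Let $H$ be a commutative and cocommutative bialgebra over $k$. Let $\Phi(\R)$ be the 2-rig of objects of $\R$ with an action of $H$, where $H$ acts on tensor products through its comultiplication. Forgetting the action and repeating it give maps $\Phi\To1$ and $\Phi\To\Phi\Phi$, making $\Phi$ a 2-plethory. Its primitive objects are the finitely generated projective $H$-modules, and $\mu$ is extension of scalars along $H\to H\otimes H$.
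\end{example}

\section{The ring-plethory of a 2-plethory}
\label{sec:descent}

Let $K$ denote the Grothendieck group with respect to direct sums. To say that a biring structure on $K(\B)$ comes from $\B$, we require it to describe how operations act on sums and products.

\begin{defn}
A 2-birig $\B$ \define{descends} if $K(\B)$ has a biring structure, with lift $\W=\Ring(K(\B),-)$, such that for every 2-rig $\R$ the assignment $[x]\mapsto K(x)$ defines a ring homomorphism
\[ \gamma_\R\maps K(\Phi\R)\to\W(K\R). \]
\end{defn}

The maps $\gamma_\R$ are then natural in $\R$. Over a field, we call an object \define{absolutely indecomposable} if it is indecomposable after extending scalars to an algebraic closure $\bar k$. We write $\Lambda_k=K(\ksbar)$ and $\W_k=\Ring(\Lambda_k,-)$.

\begin{thm}\label{thm:descent}
Let $k$ be a field and $\B$ a 2-birig with finite-dimensional hom-spaces. Then $\B$ descends if and only if every indecomposable object of $\Pp$ is absolutely indecomposable. In that case:
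\begin{enumerate}
\item There is a natural ring isomorphism $\W(A)\cong\Hom_\Z(K(\Pp),\W_k(A))$, where the right side has the convolution product.
\item If $(\Phi,\delta,\varepsilon)$ is a 2-plethory, there is a unique ring-plethory structure $(\W,\hat\delta,\hat\varepsilon)$ on the biring $K(\B)$ with
\begin{equation}\label{eq:comonad}
 \hat\delta\circ\gamma=\W\gamma\circ\gamma\Phi\circ K\delta,\qquad \hat\varepsilon\circ\gamma=K\varepsilon .
\end{equation}
\end{enumerate}
\end{thm}

\subsection{Constructing the plethory}

We start with a K\"unneth formula. In characteristic zero it is essentially the classical description of representations of wreath products \cite[Ch.\ I, App.\ B]{Macdonald}.

\begin{lem}\label{lem:kunneth}
Let $k$ be a field and let $\Pp$ have finite-dimensional hom-spaces. Suppose its indecomposables, listed up to isomorphism as $(p_i)_{i\in X}$, are absolutely indecomposable. Then the maps $\ksbar\to\B$ classifying the $p_i$ induce an isomorphism $\bigotimes_{X}\Lambda_k\cong K(\B)$, and $K(\B)^{\otimes n}\cong K(\B^{\boxtimes n})$ for all $n$.
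\end{lem}

\begin{proof}
Let $\Pp_0$ be the direct sum of $X$ copies of $\Proj$, mapped to $\Pp$ using the $p_i$. Let a prime denote extension of scalars to $\bar k$. The $p_i$ stay indecomposable in $\Pp'$, and stay distinct by the Noether--Deuring theorem. So the quotient of $\Pp'$ by its radical is $\Pp_0'$. Consider the effect on isomorphism classes of
\[ \Sym(\Pp_0)\to\Sym(\Pp)\to\Sym(\Pp')\to\Sym(\Pp_0'). \]
By \eqref{eq:sym}, the third functor is full, with nilpotent kernel on each endomorphism algebra. Idempotents and isomorphisms lift along it, so it induces a bijection. The second induces an injection, again by Noether--Deuring.

Now $\Sym(\Pp_0)$ is a direct sum of categories of projective modules for products of symmetric groups, and every field is a splitting field for the symmetric groups \cite[Thm.\ 11.5]{James}. Hence the whole composite induces a bijection, and $K(\Sym(\Pp_0))\cong\bigotimes_X\Lambda_k$. It follows that the first functor induces a bijection. For the last claim, apply this to $\B^{\boxtimes n}\simeq\Sym(\Pp^{\oplus n})$.
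\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}, sufficiency]
By Lemma \ref{lem:kunneth}, the co-operations of $\B$ give co-operations on $K(\B)$. They obey the duals of the rig axioms, since these axioms hold up to isomorphism in $\Phi(\B^{\boxtimes3})$. By \eqref{eq:Delta}, coaddition makes $K(\B)=\bigoplus_nK(\B_n)$ a connected graded bialgebra over $\Z$. Such a bialgebra has an antipode, so $K(\B)$ is a biring. By construction $\gamma$ is a ring homomorphism. Thus $\B$ descends.

The elements $\gamma[\xi_1],\gamma[\xi_2]$ of $\W(K(\B)\otimes K(\B))$ are the two coprojections, so they form the universal pair of elements of $\W$. Their sum and product are $\gamma[\xi_1\oplus\xi_2]$ and $\gamma[\xi_1*\xi_2]$, and the unit of $\W(\Z)$ is $\gamma[\epsilon]$. This gives a useful test. A natural map of sets from $\W$ to a ring-valued functor is a ring homomorphism, provided its composite with $x\mapsto\gamma[x]$ preserves sums, products and units.

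For (1), let $\gamma^k\maps K(\R)\to\W_k(K\R)$ be the homomorphism $\gamma$ for the 2-birig $\ksbar$. Send $f\in\W(A)$ to the restriction of $\W_k(f)\circ\gamma^k$ to $K(\Pp)$. Its value on $[p_i]$ is the restriction of $f$ to the $i$th factor $\Lambda_k$, so this is a bijection. It sends $\gamma[x]$ to $\gamma^k\circ K(x|_\Pp)$. Since $\Phi(\R)\simeq\Lin(\Pp,\R)$ and $K(\Pp\boxtimes\Pp)\cong K(\Pp)\otimes K(\Pp)$, this expression takes $\oplus$ to addition, $*$ to convolution, and unit to unit. So the test applies.

For (2), let $h=\delta_\B(\xi)\maps\B\to\Phi\B$, and define
\[ \hat\delta(f)=\W(f)\circ\gamma_\B\circ K(h),\qquad \hat\varepsilon(f)=f([\varepsilon_\B(\xi)]) \]
for $f\in\W(A)$. Pseudonaturality gives $\delta(x)\cong\Phi(x)h$ and $\varepsilon(x)\cong x(\varepsilon_\B(\xi))$. So \eqref{eq:comonad} holds on classes of objects. By the test, $\hat\delta$ and $\hat\varepsilon$ are ring homomorphisms, and then \eqref{eq:comonad} holds on all of $K(\Phi\R)$.

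Put $\gamma^{(3)}=\W\W\gamma\circ\W\gamma\Phi\circ\gamma\Phi\Phi$. Using \eqref{eq:comonad} twice, together with naturality, we get
\begin{align*}
 \W\hat\delta\circ\hat\delta\circ\gamma&=\gamma^{(3)}\circ K(\Phi\delta\circ\delta), &
 \W\hat\varepsilon\circ\hat\delta\circ\gamma&=\gamma\circ K(\Phi\varepsilon\circ\delta),\\
 \hat\delta\W\circ\hat\delta\circ\gamma&=\gamma^{(3)}\circ K(\delta\Phi\circ\delta), &
 \hat\varepsilon\W\circ\hat\delta\circ\gamma&=\gamma\circ K(\varepsilon\Phi\circ\delta).
\end{align*}
So the comonad laws hold on the image of $\gamma$. This image contains the universal element $\gamma[\xi]=1_{K(\B)}$. By Yoneda the laws hold everywhere, and for the same reason \eqref{eq:comonad} determines $\hat\delta$ and $\hat\varepsilon$.
\end{proof}

Taking $\B=\ksbar$ in characteristic zero recovers the ring-plethory $\Lambda$ of \cite{BMT}. In positive characteristic we obtain a smaller one.

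\begin{cor}
If $k$ is a field of characteristic $\ell>0$, then $\Lambda_k$ is the sub-plethory of $\Lambda$ consisting of the symmetric functions that are rational polynomials in the power sums of degrees prime to $\ell$.
\end{cor}

\begin{proof}
Extension of scalars commutes with tensor products, co-operations and substitution of Schur functors. It gives maps
\[ \Lambda_k\leftarrow\Lambda_{\F_\ell}\leftarrow\Lambda_{\Z_\ell}\to\Lambda_{\Q_\ell}=\Lambda .\]
The first is bijective because $\F_\ell$ is a splitting field, and the second because idempotents lift. The third is injective, with image the virtual characters vanishing on elements of order divisible by $\ell$ \cite[Thms.\ 34 and 36]{Serre}. The Frobenius characteristic takes these to the stated subring.
\end{proof}

\subsection{Obstructions to descent}

\begin{lem}\label{lem:obstruct}
Over any $k$, if $\B$ descends then the images of $K(\Delta)$ and $K(\mu)$ consist of integer combinations of classes of external products $b_1\boxtimes\dots\boxtimes b_n$.
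\end{lem}

\begin{proof}
These maps are the sum and the product of the elements $K(\xi_i)$ in the ring $\W(K(\B^{\boxtimes n}))$, with $n=2$ for $\mu$. Each $K(\xi_i)$ lies in the image of the ring $\W(K(\B)^{\otimes n})$, so their sum and product do too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}, necessity]
Suppose $\B$ descends. Let $p\in\Pp$ be indecomposable, and let the division algebra $\DD$ be the quotient of $\End(p)$ by its radical. Killing the radical of $\Pp$ and its other indecomposables gives a linear functor to $\DD$-modules. This induces a functor from $\Pp^{\boxtimes n}$ to projective $\DD^{\otimes n}$-modules that sends external products to free modules.

Any idempotent $e\in\DD^{\otimes n}$ lifts to $\End(p)^{\otimes n}$, and so defines an object $M\in\Pp^{\boxtimes n}$. By \eqref{eq:Delta}, the part of $\Delta(\nabla M)$ of multidegree $(1,\dots,1)$ is the sum of the $n!$ objects obtained from $M$ by permuting the factors of $\Pp^{\boxtimes n}$. By Lemma \ref{lem:obstruct} and the Krull--Schmidt theorem,
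\begin{equation}\label{eq:freemod}
 \bigoplus_{\sigma\in S_n}\sigma(e)\,\DD^{\otimes n}\quad\text{is a free $\DD^{\otimes n}$-module.}
\end{equation}

Let $Z$ be the center of $\DD$, and $L$ the separable closure of $k$ in $Z$. If $L\ne k$, take $n=2$ and let $e\in L\otimes L$ be the separability idempotent. It is central, symmetric, and different from $0$ and $1$. The module in \eqref{eq:freemod} is then nonzero and killed by $1-e$, so it is not free. Hence $Z/k$ is purely inseparable.

Next write $\dim_Z\DD=d^2$ and take $n=d$. The order of $\DD$ in the Brauer group of $Z$ divides $d$, so its $d$th tensor power over $Z$ is the algebra of $d^d\times d^d$ matrices. This is a quotient of $\DD^{\otimes d}$ by an $S_d$-stable nilpotent ideal. Let $e$ lift an idempotent of rank one. Then each $\sigma(e)$ also has rank one in the quotient, and \eqref{eq:freemod} shows that $d^d$ divides $d!$. So $d=1$.

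Thus $\DD$ is a purely inseparable field extension of $k$. Therefore $\bar k\otimes\End(p)$ is local, and $p$ is absolutely indecomposable.
\end{proof}

\begin{cor}
A field $k$ is separably closed if and only if all 2-plethories over $k$ with finite-dimensional hom-spaces descend.
\end{cor}

\begin{proof}
Over a separably closed field, every finite-dimensional division algebra is a purely inseparable field extension. Conversely, suppose $L\neq k$ is a finite separable extension. The Weil restriction of $\Z/2$ from $L$ to $k$ is a finite \'etale commutative group scheme with nontrivial Galois action. Its coordinate ring $H$ has a proper separable field extension as a factor. So the 2-plethory of Example \ref{ex:H} does not descend.
\end{proof}

Finally, we show that neither standing hypothesis of Theorem \ref{thm:descent} can be dropped.

\begin{prop}
Over every field, algebraically closed or not, there is a 2-plethory that does not descend.
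\end{prop}

\begin{proof}
In Example \ref{ex:H} take the cusp $H=k[t^2,t^3]$, with each $t^m$ grouplike. Its Picard group is the additive group of $k$, so it has a nontrivial invertible module $M$. If the 2-plethory descended, Lemma \ref{lem:obstruct} would express $[\mu(M)]\in K_0(H\otimes H)$ as a combination of external products. Taking determinants would give $\mu(M)\cong M_1\boxtimes M_2$ with $M_1,M_2$ invertible. Setting $t=1$ in the second factor gives $M\cong M_1$, and setting $t=0$ there gives $H\cong M_1$. This is a contradiction.
\end{proof}

\begin{prop}
Over $k=\Z$, the 2-plethory $\ksbar$ of Schur functors does not descend.
\end{prop}

\begin{proof}
Let $G$ be $S_5$ or $S_5\times S_5$, so all its irreducible representations are defined over $\Q$. Let $R_G$ be its character ring and $\hat\Q=\Q\otimes\hat\Z$. A unit $\alpha$ of $\hat\Q[G]$ determines a projective $\Z[G]$-module $M_\alpha=\Q[G]\cap\alpha\hat\Z[G]$. It also determines a homomorphism $\psi\mapsto\det_\psi\alpha$ from $R_G$ to $\hat\Q^\times$. We use two results of Swan and Fr\"ohlich \cite[\S\S32, 49, 52]{CR}:
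\begin{itemize}
\item The classes $[M_\alpha]$ generate $K_0(\Z[G])$.
\item The assignment $[M_\alpha]\mapsto\det\alpha$ defines a homomorphism from $K_0(\Z[G])$ to the quotient of $\Hom(R_G,\hat\Q^\times)$ by $\Hom(R_G,\Q^\times)$ and the determinants of units of $\hat\Z[G]$.
\end{itemize}
If $\psi\in R_G$ vanishes on elements of order prime to $5$, its composition factors modulo $5$ cancel. So $\det_\psi u\equiv1\pmod 5$ for each unit $u$ of $\hat\Z[G]$. Since $\hat\Q^\times/\Q^\times=\hat\Z^\times/\{\pm1\}$, evaluation at $\psi$ gives a homomorphism
\[ w_\psi\maps K_0(\Z[G])\to\F_5^\times/\{\pm1\}. \]

Let $\theta$ be the alternating sum of the hook characters of $S_5$. It equals $5$ on $5$-cycles and $0$ elsewhere, so $\theta(1)=0$ and $\theta^2=5\theta$, and it contains the trivial character once. Take $\psi=\theta\boxtimes\theta$. We have $M_\alpha\boxtimes M_{\alpha'}\cong M_{\alpha\otimes\alpha'}$ and
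\[ {\det}_\psi(\alpha\otimes\alpha')=({\det}_\theta\alpha\cdot{\det}_\theta\alpha')^{\theta(1)}=1. \]
So $w_\psi$ is trivial on all external products.

On the other hand, $\mu$ acts in degree $5$ by induction along the diagonal $S_5\to S_5\times S_5$. So $w_\psi(\mu(M_\alpha))$ is the class of $\det_{\theta^2}\alpha=(\det_\theta\alpha)^5$. Choose $\alpha$ to act on the trivial representation by some $z\in\hat\Z^\times$ with $z\equiv2\pmod5$, and as the identity on the other irreducibles. Then $w_\psi(\mu(M_\alpha))$ is the class of $2^5\equiv2$, which is nontrivial. By Lemma \ref{lem:obstruct}, $\ksbar$ does not descend.
\end{proof}

\subsection{Conclusions}

Schur functors account for all the nonlinearity in any 2-plethory, since every operation is built from additive ones by tensor products, sums and retracts. The same pattern persists in the Grothendieck rings of Theorem \ref{thm:descent}: each represents the functor $\W_k$ followed by a linear construction. In characteristic zero $\W_k$ is the big Witt functor. So the Witt vectors, although absent at the level of 2-rigs, reappear in each of these decategorifications.

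The classification of 2-plethories holds with no hypotheses. Our criterion for descent is limited to finite-dimensional hom-spaces over a field. The last two propositions show that outside this setting, Picard groups and class groups give further obstructions, and we do not know a general criterion there.

\end{document}
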